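\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{ass*}{Assumption}
\numberwithin{equation}{section}
\let\on=\operatorname
\def\R{\mathbb R}
\def\g{\overline g}
\def\p{\partial}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\Lie{\mathcal L}
\def\Imm{\on{Imm}}
\def\Diff{\on{Diff}}
\def\vol{\on{vol}}
\def\Vol{\on{Vol}}
\def\dist{\on{dist}}

\title{Complete Sobolev metrics on shape space\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.}
A Sobolev metric on the space of immersions $f:M\to N$ measures a deformation in the
geometry that $f$ induces on $M$. This geometry changes during the deformation, and the
completeness problem asks whether it can degenerate along a path of finite length.
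Beyond curves, completeness has been established for surfaces in Euclidean space, after
curvature weights are built into the metric. In this work it is shown that no weights
are needed if the integrability exponent exceeds $m=\dim(M)$. The unweighted Finsler
metric of class $W^{k,p}$ is complete for all $k\geq2$ and $p>m$, in every dimension and
codimension and in every ambient space of bounded geometry. Shortest paths exist, also
in shape space, and the path-length distance controls the Fr\'echet distance. The
unweighted $H^k$-metric with $k>m$ becomes complete when only its term of order zero is
measured in $L^\infty$ instead of $L^2$. Consequently a geodesic of the Riemannian
$H^k$-metric can break down only if its maximal speed fails to be integrable in time.
The proof uses no curvature bound. It propagates two-sided bounds on the gradient of the
Green's function of the induced metric.

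\section{Introduction}

\subsection{Completeness in shape analysis}

Shapes are compared by measuring the length of deformations between them. For this to
work well, a deformation of finite length should not end in a singular shape, and a
shortest deformation should exist. For Sobolev metrics there is a basic obstacle. To
control the induced metric $g=f^*\g$ along a path one needs a pointwise bound on the
derivative of the velocity. A Sobolev inequality provides such a bound, but its constant
depends on $g$ again. Used directly, this circular estimate controls only short paths.
Mumford conjectured that Riemannian Sobolev metrics of high enough order are
nevertheless geodesically complete, see \cite{BMW} for the history of the conjecture.

\subsection{Related work}

\begin{itemize}
\item For closed \emph{curves} the conjecture was proven by Bruveris, Michor and Mumford
\cite{BMM14}. Metric completeness and shortest paths are treated in \cite{Bru}, curved
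ambient spaces in \cite{BMM23}, fractional orders in \cite{BHeM}, and a Finsler metric of
class $BV^2$ in \cite{NPV}. The obstacle is mild here because the only intrinsic
invariant of a curve is its length.
\item The closest earlier result is due to Bauer, Maor and Wirth \cite{BMW}. They prove
completeness and existence of shortest paths for closed \emph{surfaces} in $\R^n$. Their
metrics have order $k\geq3$, and the first and second derivatives are weighted by the
fourth power of the mean curvature. The weights allow the use of the Michael--Simon
inequality. Higher dimensions, curved ambient spaces and the removal of the weights are
listed there as open problems. It is also suggested there that the method should yield a
complete Finsler metric on surfaces of class $W^{2,p}$.
\item \emph{Uniform Sobolev inequalities} along a path of Riemannian metrics are known for
the Ricci flow, where they come from Perelman's monotonicity formula, see \cite{Zhang}.
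The paths considered here satisfy no evolution equation.
\end{itemize}

\subsection{Where this work comes from}

Sobolev metrics on $\Imm(M,N)$ for general $M$ and $N$ were developed in the thesis of
Harms \cite{Harms} and in \cite{BHM}. There the geodesic equation is solved for short
time, and it is asked whether some Sobolev distance bounds the Fr\'echet distance. The
present work keeps that general setting and studies the metrics in the large.

Several ideas are borrowed. Simplifying a path of metrics by time-dependent
diffeomorphisms goes back to DeTurck \cite{DeT}. Using the Green's function as a
substitute for the distance, with the size of its gradient as a measure of flatness, is
taken from Colding \cite{Col}. The interpolation inequality in section~\ref{no:in} is
Hamilton's \cite{Ham}. The passage from bounds on metric balls to completeness follows
the scheme of \cite{Bru,BMW}.

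\subsection{Content of this work}

The main estimate is obtained in three steps, after the notation has been fixed in
section~\ref{no}.
\begin{itemize}
\item Up to a reparametrization, the variation of $g$ can be made to vanish at any
prescribed point $x$. What remains is of size $d(x,\cdot)(|\nabla f_t|+|\nabla^2f_t|)$.
(See section~\ref{va}.)
\item If the gradient of the Green's function has roughly its Euclidean size, then all the
elliptic estimates that are needed hold with universal constants. (See
section~\ref{re}.)
\item The variation of this gradient at $x$ is a singular integral, and the factor
$d(x,\cdot)$ makes it converge absolutely. Therefore the gradient keeps its size at all
sufficiently small scales. (See section~\ref{nd}.)
\end{itemize}
Sections~\ref{co}, \ref{fr} and \ref{ri} contain the consequences for completeness, for
the Fr\'echet distance and for Riemannian metrics.

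\subsection{Contributions of this work}

In the following, $m=\dim(M)\geq 2$ and the codimension are arbitrary.
\begin{itemize}
\item A path of immersions cannot degenerate as long as $\nabla f_t$ and $\nabla^2f_t$ are
integrable in time with values in $L^s$ for some $s>m$ (theorem~\ref{nd:im}).
\item The unweighted metric $\|h\|_{L^p}+\|\nabla^kh\|_{L^p}$ is complete for all $k\geq2$
and $p>m$. Shortest paths and optimal reparametrizations exist (theorems~\ref{co:im} and
\ref{co:sh}). For $k=2$ the threshold $m$ cannot be lowered (section~\ref{fr:sh}).
\item The same holds for $\|h\|_{L^\infty}+\|\nabla^kh\|_{L^2}$ when $k>m$, and for
$\|h\|_{L^q}+\|\nabla^kh\|_{L^2}$ when $q>m$ and $k$ is large. This gives a continuation
criterion for geodesics of the unweighted Riemannian $H^k$-metric that involves no
derivative of the velocity (theorem~\ref{ri:un}).
\item These distances bound the Fr\'echet distance on every ball. For $W^{2,p}$ the optimal
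growth rate of the bound is found (theorem~\ref{fr:bo}).
\item In $\R^n$, a single curvature weight in the term of order zero makes the Riemannian
$H^k$-metric complete for $k>m$ (theorem~\ref{ri:we}).
\end{itemize}
Mumford's conjecture for the purely Riemannian unweighted metric is \emph{not} settled
here. For $k>m$, theorem~\ref{ri:un} reduces it to a bound on the supremum norm of the
velocity. All metrics in this work use the full covariant derivative, and nothing is
claimed about metrics defined by powers of the Laplacian.

\section{Unweighted Sobolev metrics and notation}\label{no}

\subsection{Basic assumptions and conventions}\label{no:as}

\begin{ass*}
$M$ is a closed connected manifold of dimension $m\geq2$. The ambient space $(N,\g)$ is a
complete connected Riemannian manifold with bounded sectional curvature and positive
injectivity radius.
\end{ass*}

The notation follows \cite{Harms}. The space of smooth immersions is $\Imm=\Imm(M,N)$, and
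shape space is $B_i=\Imm/\Diff(M)$. A tangent vector $h$ at $f$ is a vector field along
$f$, and $f_t$ is the velocity of a path. The Levi-Civita derivatives of $g=f^*\g$ and of
$\g$ induce a covariant derivative $\nabla$ on tensor fields with values in $f^*TN$. The
Laplacian $\Delta=\nabla^*\nabla$ is nonnegative. Pointwise norms $|\cdot|$, Lebesgue norms
$\|\cdot\|_p$, integrals over $M$, the distance $d$ and the balls $B(x,r)$ refer to $g$. The
abbreviation $d_x=d(x,\cdot)$ is used.

\subsection{The metrics}\label{no:me}

For an integer $k\geq2$ and exponents $2\leq p<\infty$ and $p\leq q\leq\infty$ let
\begin{equation}\label{eq:norm}
\|h\|_f=\|h\|_q+\|\nabla^kh\|_p .
\end{equation}
This Finsler metric is invariant under $\Diff(M)$. The length of a path is
$\int\|f_t\|_f\,dt$, and $\dist$ denotes the path-length distance. It is infinite between
different components. Define $p_0\geq p_1\geq\dots\geq p_k$ by
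$$\frac1{p_j}=\frac{k-j}{kq}+\frac{j}{kp}.$$
The triple $(k,p,q)$ is called \emph{admissible} if $p_2>m$. The main examples are
\begin{itemize}
\item $q=p>m$ and any $k\geq2$, where $p_2=p$;
\item $p=2$, $q=\infty$ and $k>m$, where $p_2=k$;
\item $p=2$, $q>m$ and $k$ large, since $p_2\to q$ as $k\to\infty$.
\end{itemize}
Admissibility implies $k/2>m/p$, and therefore $k>m/p+1$.

\subsection{Interpolation}\label{no:in}

The following lemma does not require admissibility. Its first part is Hamilton's
inequality \cite[section~12]{Ham}.

\begin{lem*}
With a constant independent of $f$ one has
$$\|\nabla^jh\|_{p_j}\leq C\|h\|_q^{1-j/k}\|\nabla^kh\|_p^{j/k},\qquad 0\leq j\leq k.$$
Moreover $f\mapsto\Vol(f)^{1/p_1}$ is Lipschitz continuous with respect to $\dist$.
\end{lem*}

\begin{proof}
Let $0<j<k$, $T=\nabla^{j-1}h$ and $r=p_j\in[2,\infty)$. Partial integration gives
$$\int|\nabla T|^r=\int\big\langle T,\nabla^*(|\nabla T|^{r-2}\nabla T)\big\rangle
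\leq C\int|T|\,|\nabla T|^{r-2}\,|\nabla^2T|.$$
Since $1/p_{j-1}+1/p_{j+1}=2/r$, H\"older's inequality shows that the numbers
$a_j=\|\nabla^jh\|_{p_j}$ satisfy $a_j^2\leq Ca_{j-1}a_{j+1}$. Thus $C^{j^2/2}a_j$ is
log-convex in $j$, which is the first claim. The second one follows from
$|\p_t\Vol|\leq\sqrt m\int|\nabla f_t|\leq\sqrt m\,\Vol^{1-1/p_1}\|\nabla f_t\|_{p_1}$.
\end{proof}

\section{Variational formulas}\label{va}

\subsection{Variation of the metric up to reparametrization}\label{va:me}

Along a path of immersions the induced metric changes by
\begin{equation}\label{eq:dg}
(\p_tg)(Y,Z)=\g(Tf.Y,\nabla_Zf_t)+\g(Tf.Z,\nabla_Yf_t).
\end{equation}
Near any given point, the leading part of this expression is a Lie derivative.

\begin{lem*}
Let $f$ be a smooth path of immersions and $x\in M$. There is a smooth time-dependent
vector field $X$ on $M$ that vanishes at $x$ and satisfies
$$|\p_tg-\Lie_Xg|\leq C\,d_x\,\big(|\nabla f_t|+|\nabla^2f_t|\big)\qquad\text{on all of }M.$$
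The constant depends only on $m$ and $N$.
\end{lem*}

\begin{proof}
Let $\overline d$ be the distance in $N$ from the point $f(t,x)$. Let $\chi$ be a smooth
cutoff function that equals one near zero and has small support, depending only on $N$. By
Hessian comparison, the smooth vector field
$\xi=\chi(\overline d)\on{grad}(\overline d^{\,2}/2)$ satisfies
$$|\xi|\leq\overline d,\qquad|\nabla\xi-\on{Id}|\leq C\,\overline d\qquad\text{on all of }N.$$
Define $X$ by $g(X,Z)=\g(\xi\circ f,\nabla_Zf_t)$. Then $X$ vanishes at $x$, and
$$g(\nabla_YX,Z)=\g(\nabla_{Tf.Y}\xi,\nabla_Zf_t)+\g(\xi\circ f,\nabla^2_{Y,Z}f_t).$$
Now use $(\Lie_Xg)(Y,Z)=g(\nabla_YX,Z)+g(\nabla_ZX,Y)$, compare with \eqref{eq:dg}, and note
that $\overline d\circ f\leq d_x$.
\end{proof}

For $N=\R^n$ no cutoff is needed, and the calculation gives the identity
$$\p_tg-\Lie_Xg=-2\,\g\big(f-f(x),\nabla^2f_t\big).$$

\subsection{The Green's function}\label{va:gr}

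From here to section~\ref{nd:me}, $g$ is an arbitrary smooth metric on $M$. For a function
$u$ let $Du=(u,\nabla u)$. Let $K(x,y)=K_x(y)$ be the \emph{Green's function} of $1+\Delta$,
so that
\begin{equation}\label{eq:rep}
u(x)=\int\langle DK_x,Du\rangle\qquad\text{for all Lipschitz functions }u.
\end{equation}
It is classical that $K$ is positive and symmetric, that it is smooth off the diagonal (also
in the parameter of a smooth path of metrics), and that $|DK_x|=O(d^{1-m})$ and
$|\nabla_x\nabla_yK|=O(d^{-m})$. The constants in these two bounds depend on $g$, so the
bounds will be used only to justify formulas.

For a unit vector $e\in T_xM$, the derivative of $K_x$ with respect to the pole $x$ in the
direction $e$ is denoted by $W_x$. Both $K_x$ and $W_x$ solve $(1+\Delta)u=0$ away from $x$.

\subsection{Variation of the Green's function}\label{va:va}

\begin{lem*}
Let $g$ be a smooth path of metrics such that $\p_tg$ vanishes at $x$ for all $t$. Then for
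$y\neq x$ and $u\in\{K_x,W_x\}$ one has
$$|\p_tu(y)|\leq C(m)\int|\p_tg|\,|Du|\,|DK_y|.$$
\end{lem*}

\begin{proof}
Let $Q_t(u,v)=\int\langle Du,Dv\rangle$ at time $t$. Then $\p_tQ_t(u,v)=\int B(Du,Dv)$ for a
smooth bilinear form $B$ with $|B|\leq C(m)|\p_tg|$. Since the poles are distinct,
\eqref{eq:rep} gives
$$K^{t'}(x,y)-K^t(x,y)=(Q_t-Q_{t'})(K^{t'}_x,K^t_y).$$
By dominated convergence,
$$\p_tK(x,y)=-\int B(DK_x,DK_y).$$
This holds for every pair of distinct points, and it proves the claim for $K_x$.

For $W_x$, take a difference quotient of step $\ep$ with respect to the pole. Since $B$
vanishes at $x$, one has $B=O(d_x)$. So the ball $B(x,2\ep)$ contributes $O(\ep)$ to the
quotient. Outside this ball the integrand of the quotient is dominated by a multiple of the
integrable function $d_x^{1-m}d_y^{1-m}$. Therefore $\p_tW_x(y)=-\int B(DW_x,DK_y)$.
\end{proof}

\section{Regular metrics}\label{re}

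In this section a class of metrics is singled out by a condition on the Green's function
alone. Throughout, $s\in(m,\infty)$ is fixed and $s'=s/(s-1)$, so that $(m-1)s'<m$.

\subsection{Definition and behavior at small scales}\label{re:de}

Let $\Phi(|z|)$ be the decaying fundamental solution of $1+\Delta$ on $\R^m$. The function
$\Phi$ is a decreasing diffeomorphism of $(0,\infty)$, and for $0<r\leq4$
\begin{equation}\label{eq:Phi}
\Phi(r)\leq Cr^{1-m},\qquad C^{-1}r^{1-m}\leq-\Phi'(r)\leq Cr^{1-m},\qquad|\Phi''(r)|\leq Cr^{-m}.
\end{equation}
Define
$$\rho(x,y)=\Phi^{-1}\big(K(x,y)\big),\qquad
\beta(x,y)=|\nabla_x\rho(x,y)|=\frac{|\nabla_xK(x,y)|}{|\Phi'(\rho(x,y))|},$$
and put $\rho=0$ on the diagonal. In Euclidean space $\rho=d$ and $\beta=1$. The metric $g$ is
called \emph{regular} if
$$\tfrac12\leq\beta\leq2\qquad\text{wherever}\quad0<\rho\leq1.$$

\begin{lem*}
\begin{enumerate}
\item For every smooth metric $g$ there is $\lambda_0\geq1$ such that for all
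$\lambda\geq\lambda_0$ the metric $\lambda^2g$ satisfies $|\beta-1|\leq\frac1{10}$ wherever
$0<\rho\leq2$.
\item For a smooth path of metrics, $\rho$ and $\beta$ extend to continuous functions on
$[0,1]\times M\times M$.
\end{enumerate}
\end{lem*}

\begin{proof}
Consider the metrics $\lambda^2g(t)$ with $\lambda\geq1$. They have uniformly bounded
geometry, so the interior elliptic estimates of \cite{GT} hold with uniform constants. Fix
$y$ and write $d$ for the distance from $y$ in the rescaled metric. Let $\chi$ be a cutoff
function that equals one near zero and is supported below the injectivity radii of the
$g(t)$. Put
$$v=K_y-\chi(d/\lambda)\,\Phi(d).$$
In polar coordinates $-\Delta d=(m-1)/d+O(\lambda^{-2}d)$. Hence $E=(1+\Delta)v$ is a function
supported in the polar chart, and $|E|\leq C\lambda^{-2}d^{2-m}e^{-d/2}$. For
$\sigma=m/(m-\frac32)$ it follows that $\|v\|_\sigma\leq\|E\|_\sigma\leq C\lambda^{-2}$. By
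elliptic regularity the same bound holds for the $L^\sigma$-norm of $\nabla v$ on
$\{d\leq4\}$. Interior estimates on balls of radius comparable to $d$, applied first to $v$
and then to $\nabla v$, give the first of the inequalities
$$|Dv|\leq C\lambda^{-2}d^{\frac32-m},\qquad|v|\leq C\lambda^{-2}\big(1+d^{\frac52-m}\big)
\qquad(0<d\leq3).$$
The second one follows by radial integration. Where the cutoff equals one,
$$\Phi(\rho)=\Phi(d)+v,\qquad\beta=|\Phi'(d)\nabla d+\nabla v|\,\big/\,|\Phi'(\rho)|.$$

Let $\lambda\to\infty$. Then $\rho/d\to1$ and $\beta\to1$ uniformly on $\{0<d\leq3\}$. By the
maximum principle, the maximum of $K_y$ on $\{d\geq3\}$ is attained where $d=3$. So
$\rho>2$ on this set for large $\lambda$, and (1) is proven.

Now let $\lambda=1$ and $d\to0$. For $m\geq3$ one gets $\rho/d\to1$ and $\beta\to1$, uniformly
in $(t,y)$. For $m=2$ one has $|\nabla v|\leq Cd^{-1/2}$, so $v$ converges uniformly to a
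limit $v_0(t,y)$, which is therefore continuous. Since
$\Phi(r)=-\frac1{2\pi}\log r+\text{const}+o(1)$, both $\rho/d$ and $\beta$ converge uniformly
to $e^{-2\pi v_0}$. This proves (2).
\end{proof}

\subsection{Local estimates}\label{re:lo}

On any Riemannian manifold, if $(1+\Delta)u=0$ near the support of a Lipschitz function
$\eta$, then testing with $\eta^2u$ gives Caccioppoli's inequality
\begin{equation}\label{eq:cac}
\int\eta^2|Du|^2\leq4\int|\nabla\eta|^2u^2.
\end{equation}
All cutoff functions below are Lipschitz functions of a distance, so their construction
needs no information about $g$.

\begin{lem*}
For a regular metric the following holds, with constants depending only on $m$ and $s$.
\begin{enumerate}
\item If $0<d\leq\frac12$, then $d/2\leq\rho\leq2d$ and $|DK_x|+|W_x|\leq Cd_x^{1-m}$.
\item $\Vol B(x,r)\leq Cr^m$ for $r\leq\frac12$.
\item $\|u\|_\infty\leq C\|Du\|_s$ for every Lipschitz function $u$.
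\item If $(1+\Delta)u=0$ on $B(z,r)$ and $r\leq\frac12$, then
$|Du(z)|\leq Cr^{-1-m/2}\|u\|_{L^2(B(z,r))}$.
\end{enumerate}
\end{lem*}

\begin{proof}
(1) The function $\min(\rho(\cdot,y),1)$ has Lipschitz constant at most $2$. Hence
$\rho\leq2d\leq1$ when $d\leq\frac12$. Starting at a point where $\rho\leq1$, follow the
negative gradient of $\rho(\cdot,y)$ at unit speed. Then $\rho$ decreases at rate at least
$\frac12$, so the curve reaches $y$ within length $2\rho$. Thus $d\leq2\rho$. The bounds on
$DK_x$ and $W_x$ now follow from \eqref{eq:Phi}, from $\beta\leq2$ and from the symmetry of
$K$.

(2) For $r\leq1$ apply \eqref{eq:rep} to
$u=\min\big((K_x-\Phi(r))_+,\ \Phi(r/2)-\Phi(r)\big)$. Dropping the nonnegative term of order
zero and using $\beta\geq\frac12$, one gets
$$C^{-1}r^{2-2m}\Vol\{r/2<\rho(x,\cdot)<r\}\leq\int\langle\nabla K_x,\nabla u\rangle
\leq u(x)\leq Cr^{2-m}.$$
The level sets in this range are hypersurfaces and have measure zero. Summing over dyadic
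values of $r$ and using (1) proves the claim.

(3) Apply \eqref{eq:rep} to $\eta u$, where $\eta=(1-4d_x)_+$. By (1), (2) and $(m-1)s'<m$,
the $L^{s'}$-norm of $DK_x$ on $B(x,\frac14)$ is bounded.

(4) Let $\eta$ equal one on $B(z,r/2)$ and zero outside $B(z,3r/4)$, with
$|\nabla\eta|\leq4/r$. For $z'$ near $z$, apply \eqref{eq:rep} to $\eta u$ and subtract the
equation for $u$ tested with $\eta K_{z'}$. This gives
$$u(z')=\int\big\langle\nabla\eta,\ u\nabla K_{z'}-K_{z'}\nabla u\big\rangle .$$
So $u(z)$ and the directional derivatives of $u$ at $z$ have the form
$\int\langle\nabla\eta,u\nabla w-w\nabla u\rangle$ with $w\in\{K_z,W_z\}$. By (1) and (2), the
$L^2$-norm of $w$ on $\{r/4\leq d_z\leq r\}$ is at most $Cr^{1-m/2}$. By \eqref{eq:cac}, the
$L^2$-norms of $\nabla w$ and $\nabla u$ on the support of $\nabla\eta$ are at most
$Cr^{-m/2}$ and $Cr^{-1}\|u\|_{L^2(B(z,r))}$. The Cauchy--Schwarz inequality finishes the
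proof.
\end{proof}

\subsection{Estimate of the variational kernels}\label{re:ke}

\begin{lem*}
Let $g$ be regular, $x\neq y$ and $r=\min(d(x,y),\frac14)$. Then
$$\big\|d_x|DK_x||DK_y|\big\|_{s'}\leq Cr^{2-m},\qquad
\big\|d_x|DW_x||DK_y|\big\|_{s'}\leq Cr^{1-m},$$
with a constant depending only on $m$ and $s$.
\end{lem*}

\begin{proof}
First $u\in\{K_x,W_x\}$ is estimated far from the pole. Let $\eta=\chi(d_x)(4+d_x)$, where
$\chi$ vanishes on $[0,\frac1{16}]$ and equals one on $[\frac18,\infty)$. On
$\{d_x>\frac18\}$ one has $4|\nabla\eta|^2\leq\eta^2/4$, so this part of the right side of
\eqref{eq:cac} is absorbed by the left side. The remaining part is bounded by
lemma~\ref{re:lo}(1,2). Together with lemma~\ref{re:lo}(4) on balls of radius $\frac18$ this
gives
\begin{equation}\label{eq:far}
\int_{\{d_x\geq1/8\}}(4+d_x)^2|Du|^2\leq C,\qquad
\sup_{\{d_x\geq1/4\}}(1+d_x)|Du|\leq C.
\end{equation}
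If $d_x(z)\leq\frac14$, then lemma~\ref{re:lo}(4) on $B(z,d_x(z)/2)$ gives
$|DW_x(z)|\leq Cd_x(z)^{-m}$. With $\delta_x=\min(d_x,\frac14)$ one therefore has on all
of $M$
$$|DK_y|\leq C\delta_y^{1-m},\qquad d_x|DK_x|\leq C\delta_x^{2-m},\qquad
d_x|DW_x|\leq C\delta_x^{1-m}.$$

Let $U=B(x,\frac14)\cup B(y,\frac14)$. Outside $U$ both products are bounded in $L^1$ and in
$L^\infty$ by \eqref{eq:far}, hence in $L^{s'}$. Since $\max(\delta_x,\delta_y)\geq r/2$, one
has for $j=1,2$
$$\delta_x^{j-m}\delta_y^{1-m}\leq Cr^{j-m}\big(\delta_x^{1-m}+\delta_y^{1-m}\big).$$
The last factor is bounded in $L^{s'}(U)$ by lemma~\ref{re:lo}(2).
\end{proof}

\section{Non-degeneration along paths}\label{nd}

\subsection{Paths of metrics}\label{nd:me}

This is the central estimate of the work. It makes no reference to an immersion.

\begin{thm*}
Let $m<s<\infty$, let $g(t)$, $t\in[0,1]$, be a smooth path of metrics on $M$, and let
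$F\geq0$ be continuous on $[0,1]\times M$ with $\int_0^1\|F\|_s\,dt\leq L$. Suppose that for
every $x\in M$ there is a smooth time-dependent vector field $X$ that vanishes at $x$ and
satisfies
\begin{equation}\label{eq:hyp}
|\p_tg-\Lie_Xg|\leq d_x\,F .
\end{equation}
Then at all times and for all Lipschitz functions $u$,
$$\|u\|_\infty\leq C(1+L)^{\frac m{s-m}}\big(\|u\|_s+\|\nabla u\|_s\big),$$
where $C$ depends only on $s$ and on the initial metric $g(0)$.
\end{thm*}

\begin{proof}
It is shown first that there is $\ep_0=\ep_0(m,s)>0$ with the following property: \emph{if
$L\leq\ep_0$, and if $g(0)$ satisfies $|\beta-1|\leq\frac1{10}$ wherever $0<\rho\leq2$, then
every $g(t)$ is regular.}

Let $t_1\in[0,1]$ be maximal such that $g(t)$ is regular for $0\leq t<t_1$. Fix $x$, and let
$\ph_t$ be the flow of the corresponding vector field $-X$. It fixes $x$. The path
$\ph_t^*g(t)$ starts at $g(0)$ and is regular for $t<t_1$. Its derivative is
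$\ph_t^*(\p_tg-\Lie_Xg)$. In the next paragraph all quantities refer to this path.

Fix $y\neq x$, and put $\ep(t)=\|F(t)\|_s$ and $r=\min(d(x,y),\frac14)$. By \eqref{eq:hyp},
lemmas~\ref{va:va} and \ref{re:ke} and H\"older's inequality, for $t<t_1$
$$|\p_tK_x(y)|\leq C\ep(t)\,r^{2-m},\qquad|\p_tW_x(y)|\leq C\ep(t)\,r^{1-m}.$$
The metric on $T_xM$ does not depend on $t$, so the second bound also holds for
$\p_t|\nabla_xK(x,y)|$, almost everywhere in $t$. As long as $\rho(x,y)\leq2$,
lemma~\ref{re:lo}(1) gives $r\geq\rho/8$. Then \eqref{eq:Phi} and the definitions of $\rho$
and $\beta$ yield
\begin{equation}\label{eq:ode}
|\p_t\log\rho|\leq C_0\,\ep(t),\qquad|\p_t\log(1+\beta)|\leq C_0\,\ep(t),
\end{equation}
with $C_0=C_0(m,s)$. Define $\ep_0$ by $e^{C_0\ep_0}=1.1$. Suppose that
$\rho(x,y)\leq\frac32$ at time $t_1$. Going backward in time, \eqref{eq:ode} keeps $\rho$
below $1.65$. Thus \eqref{eq:ode} holds on the whole interval, and $1+\beta\in[1.9,2.1]$ at
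time zero. It follows that $0.7\leq\beta(x,y)\leq1.4$ at time $t_1$.

The points $x$ and $y$ were arbitrary, and $\ph_{t_1}$ is a bijection fixing $x$. So the
original metric $g(t_1)$ satisfies $0.7\leq\beta\leq1.4$ wherever $0<\rho\leq\frac32$. By
lemma~\ref{re:de}(2), $g(t)$ is regular for all $t$ near $t_1$. Hence $t_1=1$ and $g(1)$ is
regular, as claimed.

The general case follows by scaling. The path $\lambda^2g$ satisfies \eqref{eq:hyp} with
$F/\lambda$ in place of $F$, and $L$ is replaced by $\lambda^{m/s-1}L$. Let $\lambda_0$ be
given by lemma~\ref{re:de}(1) for $g(0)$, and choose
$$\lambda=\max\big(\lambda_0,(L/\ep_0)^{\frac s{s-m}}\big).$$
Then all metrics $\lambda^2g(t)$ are regular. In terms of $g(t)$, lemma~\ref{re:lo}(3) gives
$\|u\|_\infty\leq C\lambda^{m/s}\|Du\|_s$.
\end{proof}

\subsection{Paths of immersions}\label{nd:im}

\begin{thm*}
Let $m<s<\infty$, and let $f$ be a smooth path of immersions starting at $f_0$ with
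$$\int_0^1\big(\|\nabla f_t\|_s+\|\nabla^2f_t\|_s\big)\,dt\leq L.$$
There is a constant $C$ depending only on $s$, $N$ and $f_0$ such that, with
$\Lambda=C(1+L)^{m/(s-m)}$, one has at all times
$$\|T\|_\infty\leq\Lambda\big(\|T\|_s+\|\nabla T\|_s\big)\qquad\text{and}\qquad
e^{-2\Lambda L}g(0)\leq g(t)\leq e^{2\Lambda L}g(0).$$
Here $T$ is any smooth tensor field with values in $f^*TN$.
\end{thm*}

\begin{proof}
By lemma~\ref{va:me}, theorem~\ref{nd:me} applies with $F=C(|\nabla f_t|+|\nabla^2f_t|)$. The
first claim follows by taking $u=|T|$, because $|\nabla|T||\leq|\nabla T|$. For the second
one take $T=\nabla f_t$ and integrate $|\p_t\log g(Y,Y)|\leq2\|\nabla f_t\|_\infty$, which
holds by \eqref{eq:dg}.
\end{proof}

\section{Completeness and shortest paths}\label{co}

\begin{ass*}
In sections~\ref{co} and \ref{fr:bo} the triple $(k,p,q)$ is admissible.
\end{ass*}

\subsection{Sobolev immersions}\label{co:so}

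Fix a background metric $\hat g$ on $M$ with covariant derivative $\hat\nabla$. Embed $N$
properly into some $\R^\ell$ and extend $\g$ to a Riemannian metric on $\R^\ell$. The space
$W^{k,p}=W^{k,p}(M,\R^\ell)$ is reflexive and embeds compactly into $C^1$. Its background
norm is denoted by $|\cdot|_{k,p}$. The immersions into $N$ form a Banach submanifold
$\Imm^{k,p}\subset W^{k,p}$.

A set of immersions is called \emph{tame} if their images lie in one compact subset of $N$
and their induced metrics are uniformly equivalent to $\hat g$. Equivalently, their one-jets
$j^1f$ range in a compact set of injective jets.

The operator $\nabla-\hat\nabla$ has order zero. Its coefficient is affine in $\hat\nabla^2f$
and smooth in $j^1f$. When it acts on $h$ itself, only $j^1f$ enters. By induction on $k$,
\begin{equation}\label{eq:exp}
\nabla^kh=\hat\nabla^kh+\sum a(j^1f)\big(\hat\nabla^{1+i_1}f,\dots,\hat\nabla^{1+i_l}f,
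\hat\nabla^jh\big).
\end{equation}
The sum is finite and the coefficients $a$ are smooth and multilinear. The indices satisfy
$l\geq0$, $i_1,\dots,i_l\geq1$, $j<k$ and $i_0+\dots+i_l\leq k-1$, where $i_0=\max(j-1,0)$.
This formula defines $\nabla^k_fh$ and $\|h\|_f$ for all $f\in\Imm^{k,p}$ and
$h\in W^{k,p}$.

\begin{lem*}
The map $f\mapsto\nabla^k_f\in L(W^{k,p},L^p)$ is smooth. On a tame set one has
\begin{align*}
\|\nabla^kh\|_p&\leq C(1+|f|_{k,p})\,|h|_{k,p},\\
|h|_{k,p}&\leq C\|\nabla^kh\|_p+C(1+|f|_{k,p})\,|h|_{C^1}.
\end{align*}
If $f^\nu\rightharpoonup f$ and $h^\nu\rightharpoonup h$ weakly in $W^{k,p}$ and the $f^\nu$
form a tame set, then $\nabla^k_{f^\nu}h^\nu\rightharpoonup\nabla^k_fh$ weakly in $L^p$.
\end{lem*}

\begin{proof}
The Gagliardo--Nirenberg inequality \cite{Nir} for $\hat g$ reads
\begin{equation}\label{eq:gn}
\|\hat\nabla^{1+i}u\|_{L^{p/\theta}(\hat g)}\leq C|u|_{C^1}^{1-\theta}|u|_{k,p}^\theta,
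\qquad\theta=\frac i{k-1}\in[0,1].
\end{equation}
By H\"older's inequality each product in \eqref{eq:exp} is a bounded multilinear map into
$L^p$. The map $f\mapsto a(j^1f)\in C^0$ is smooth, so the first claim follows. On a tame set
the $L^p$-norm of each summand is at most
$$C\big((1+|f|_{k,p})|h|_{C^1}\big)^{1-\theta}|h|_{k,p}^\theta,\qquad\theta=\frac{i_0}{k-1}<1.$$
Young's inequality gives both estimates.

Weak convergence in $W^{k,p}$ implies convergence in $C^1$. By \eqref{eq:gn} every factor of
order less than $k$ then converges strongly in its space $L^{p/\theta}$. If a product
contains a factor of order $k$, then its other factors converge uniformly. This proves the
last claim.
\end{proof}

The distance on $\Imm^{k,p}$ is defined with paths of class $W^{1,1}([0,1],W^{k,p})$. Any
such path is a limit in this space of smooth paths in $\Imm$: one mollifies in time and space
and then applies a smooth retraction of a tubular neighborhood onto $N$. End points that are
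already smooth can be kept fixed by adding a correction affine in $t$ before retracting. By
the lemma the lengths converge. Retracting straight segments shows that convergence in
$W^{k,p}$ implies convergence for $\dist$. In particular $\Imm$ is a dense metric subspace of
$\Imm^{k,p}$.

\subsection{Bounds on metric balls}\label{co:ba}

\begin{lem*}
Every ball in $(\Imm^{k,p},\dist)$ is tame and bounded in $W^{k,p}$. For all $f$ in the ball
and all tangent vectors $h$ at $f$ one has
$$C^{-1}|h|_{k,p}\leq\|h\|_f\leq C|h|_{k,p}.$$
\end{lem*}

\begin{proof}
By approximation it suffices to prove uniform bounds for smooth $h$ along smooth paths of
length at most $R$ that start at a fixed smooth $f_0$. Let $s=p_2>m$. By lemma~\ref{no:in}
the volume is bounded along these paths. Since $p_0\geq p_1\geq s$, the same lemma gives
$$\|h\|_s+\|\nabla h\|_s+\|\nabla^2h\|_s\leq C\|h\|_f.$$
Theorem~\ref{nd:im} now shows that the induced metrics are uniformly equivalent and that
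$$\|h\|_\infty+\|\nabla h\|_\infty\leq C\|h\|_f.$$
So the images stay within bounded distance of $f_0(M)$. As $N$ is complete, the paths range
in a tame set, and therefore $|h|_{C^1}\leq C\|h\|_f$. By lemma~\ref{co:so},
$$|h|_{k,p}\leq C(1+|f|_{k,p})\,\|h\|_f.$$
For $h=f_t$ this bounds $\p_t\log(1+|f|_{k,p})$ by $C\|f_t\|_f$. Hence $|f|_{k,p}$ is
bounded, and the lower estimate follows. The upper one follows from lemma~\ref{co:so}.
\end{proof}

\subsection{Compactness of paths}\label{co:pa}

\begin{lem*}
Let $f^\nu$ be paths in $\Imm^{k,p}$ that start at $f_0$ and whose lengths converge to
$L<\infty$. Then there is a path $f$ in $\Imm^{k,p}$ of length at most $L$ that starts at
$f_0$, such that a subsequence of $f^\nu(1)$ converges to $f(1)$ in $C^1$.
\end{lem*}

\begin{proof}
After a change of the time parameter the speeds are uniformly bounded. By lemma~\ref{co:ba}
the paths range in a tame set and are bounded in $\on{Lip}([0,1],W^{k,p})$. A subsequence
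converges in $C([0,1],C^1)$ to a Lipschitz path $f$ in $\Imm^{k,p}$, and
$f^\nu_t\rightharpoonup f_t$ in $L^2([0,1],W^{k,p})$.

For a continuous linear functional $\psi$ on $L^p$ let $\psi_f=\psi\circ\nabla^k_f$. For each
$t$, the functionals $\psi_{f^\nu(t)}$ converge to $\psi_{f(t)}$ in the dual norm of $W^{k,p}$.
Otherwise there would be unit vectors $h^\nu$ on which the difference stays away from zero,
and a weakly convergent subsequence would contradict lemma~\ref{co:so}. The functionals are
also uniformly bounded. By dominated convergence it follows that
$$\nabla^k_{f^\nu}f^\nu_t\rightharpoonup\nabla^k_ff_t\qquad\text{in }L^2([0,1],L^p).$$
The pointwise norms and the volume densities induced by $f^\nu$ converge uniformly to those
induced by $f$. They may therefore be replaced by the latter, at the cost of a factor tending
to one. After this replacement the length is a fixed convex continuous functional of the pair
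$(f_t^\nu,\nabla^k_{f^\nu}f^\nu_t)$, so it is weakly lower semicontinuous.
\end{proof}

\subsection{Completeness of the space of immersions}\label{co:im}

\begin{thm*}
For every admissible triple, the space $\Imm^{k,p}(M,N)$ with the unweighted metric
\eqref{eq:norm} is complete. It is the metric completion of $\Imm(M,N)$. Any two immersions in
the same component are joined by a shortest path.
\end{thm*}

\begin{proof}
A tail of a Cauchy sequence lies in a ball, and so do all almost shortest paths between its
members. By lemma~\ref{co:ba} the sequence is Cauchy in $W^{k,p}$. Its limit is an immersion
because the ball is tame. By section~\ref{co:so} the sequence converges to it for $\dist$, and
$\Imm$ is dense. Shortest paths are obtained by applying lemma~\ref{co:pa} to a minimizing
sequence.
\end{proof}

\subsection{Completeness of shape space}\label{co:sh}

Let $\Diff^{k,p}$ be the set of $C^1$-diffeomorphisms of $M$ of class $W^{k,p}$. For
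$k>m/p+1$, inversion of local diffeomorphisms and composition with them preserve the class
$W^{k,p}$, and composition is continuous, see the appendix of \cite{BB}. So $\Diff^{k,p}$ is a
group, and by density it acts on $\Imm^{k,p}$ by isometries. The quotient $B_i^{k,p}$ carries
the distance
$$\dist\big([f_0],[f_1]\big)=\inf_{\ph}\dist(f_0,f_1\circ\ph).$$

\begin{thm*}
This infimum is attained whenever it is finite. The distance separates points, $B_i^{k,p}$ is
complete, and any two shapes at finite distance are joined by a shortest path.
\end{thm*}

\begin{proof}
Apply lemma~\ref{co:pa} to a minimizing sequence of paths from $f_0$ to $f_1\circ\ph_\nu$. The
end points form a tame set, so the $\ph_\nu$ are uniformly bi-Lipschitz. A subsequence
converges uniformly to a bi-Lipschitz homeomorphism $\ph$, and $f(1)=f_1\circ\ph$. Near any
point there is a linear map $\pi:\R^\ell\to\R^m$ such that $\pi\circ f_1$ is a local
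diffeomorphism. Then locally $\ph=(\pi\circ f_1)^{-1}\circ\pi\circ f(1)$, and so
$\ph\in\Diff^{k,p}$.

Thus the infimum is attained, and the path $f$ projects to a shortest path. If the infimum is
zero, then $f$ is constant and $[f_0]=[f_1]$. Finally, a Cauchy sequence has a subsequence
with summable consecutive distances. This subsequence lifts step by step to a Cauchy sequence
in $\Imm^{k,p}$, which converges.
\end{proof}

\section{Sobolev versus Fr\'echet distance}\label{fr}

\subsection{A bound for the Fr\'echet distance}\label{fr:bo}

The \emph{Fr\'echet distance} of two shapes $F_0=[f_0]$ and $F_1=[f_1]$ in $B_i$ is
$$\dist_\infty(F_0,F_1)=\inf_{\ph\in\Diff(M)}\ \sup_{x\in M}\ d^N\big(f_0(x),f_1(\ph(x))\big).$$
The question raised in \cite{Harms,BHM} has the following answer for the metrics
\eqref{eq:norm}.

\begin{thm*}
On every ball in $(B_i,\dist)$ one has $\dist_\infty\leq C\dist$. For the $W^{2,p}$-metric,
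that is for $k=2$ and $q=p>m$, one has for all shapes at finite distance
$\delta=\dist(F_0,F_1)$
$$\dist_\infty(F_0,F_1)\leq C\big(\delta+\delta^{\frac p{p-m}}\big),$$
with a constant that depends on $F_0$ but not on $F_1$.
\end{thm*}

\begin{proof}
The Fr\'echet distance of the end points of a path is at most $\int\|f_t\|_\infty\,dt$. Almost
shortest paths between points of a ball in $B_i$ can be represented within a fixed ball in
$\Imm$. There $\|f_t\|_\infty\leq C\|f_t\|_f$ by lemma~\ref{co:ba}.

For the $W^{2,p}$-metric, lemma~\ref{no:in} gives $\|\nabla h\|_p\leq C\|h\|_f$. So
theorem~\ref{nd:im} with $s=p$ shows that
$\|f_t\|_\infty\leq C(1+L)^{m/(p-m)}\|f_t\|_f$ along every path of length $L$ starting at
$f_0$. It remains to integrate and to let $L$ decrease to $\delta$.
\end{proof}

\subsection{Sharpness of the exponents}\label{fr:sh}

Let $N=\R^n$, $k=2$ and $q=p$. The test paths are those of \cite{Harms}: shrink, translate and
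grow again. Along the path $r\mapsto rf_0$ the speed is
$$r^{m/p}\|f_0\|_p+r^{m/p-2}\|\nabla^2f_0\|_p,$$
where the norms are taken at $f_0$.

For $p<m$ the speed is integrable at $r=0$. Every immersion then collapses to a point in
finite length, so the threshold $m$ in theorem~\ref{co:im} cannot be lowered when $k=2$.

For $p>m$, shrinking to size $r$ costs $O(r^{m/p-1})$. Translating the small immersion by a
vector of length $1/r$ costs $O(r^{m/p-1})$ as well, and so does growing again. The resulting
shape has Fr\'echet distance $1/r$ from $F_0$. Hence the exponent $p/(p-m)$ in
theorem~\ref{fr:bo} is optimal.

\section{Riemannian metrics}\label{ri}

In this section $p=2$ and $k>m$, and $\Imm^k=\Imm^{k,2}$ is a Hilbert manifold. Two standard
facts about smooth strong Riemannian metrics are used \cite[chapters~VII and VIII]{Lang}. The
distance induces the manifold topology, and a geodesic that converges to a point in finite
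time can be continued. In particular, metric completeness implies geodesic completeness.

\subsection{The unweighted metric}\label{ri:un}

Consider
$$G_f(h,h)=\int_M\big(|h|^2+|\nabla^kh|^2\big)\vol(g).$$
By lemma~\ref{co:so} and the inequality $|h|_{C^1}\leq\ep|h|_{k,2}+C_\ep|h|_{0,2}$, this is a
smooth strong metric on $\Imm^k(M,N)$.

\begin{thm*}
Let $k>m$. A path $f:[0,T)\to\Imm^k(M,N)$ of finite $G$-length converges in $\Imm^k(M,N)$ as
$t\to T$ if and only if
\begin{equation}\label{eq:crit}
\int_0^T\|f_t\|_\infty\,dt<\infty .
\end{equation}
In particular, a geodesic on a bounded interval $[0,T)$ can be continued beyond $T$ if and
only if \eqref{eq:crit} holds. The metric $G$ is complete if and only if every path of finite
length satisfies \eqref{eq:crit}.
\end{thm*}

\begin{proof}
If \eqref{eq:crit} holds, then the path has finite length for the admissible triple
$(k,2,\infty)$. It converges by theorem~\ref{co:im} and lemma~\ref{co:ba}. Conversely, near a
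limit point one has $\|h\|_\infty^2\leq CG_f(h,h)$, which gives \eqref{eq:crit}. The statement
on geodesics follows because they have constant speed. The last statement follows because
every Cauchy sequence has a subsequence lying on a path of finite length.
\end{proof}

\subsection{A weight in the term of order zero}\label{ri:we}

Let $N=\R^n$, let $H=\on{Tr}^g(\nabla^2f)$ be the mean curvature vector, and consider
$$\widetilde G_f(h,h)=\int_M\Big((1+|H|^2)^{m/2}|h|^2+|\nabla^kh|^2\Big)\vol(g).$$
For surfaces the first term is the curvature weighted metric of Michor and Mumford \cite{MM}.
In contrast to \cite{BMW}, no derivative of $h$ carries a weight.

\begin{thm*}
For $k>m$ the space $(\Imm^k(M,\R^n),\widetilde G)$ is metrically and geodesically complete.
Any two immersions in the same component are joined by a minimizing geodesic. On every ball in
shape space the Fr\'echet distance is bounded by a multiple of the $\widetilde G$-distance.
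\end{thm*}

\begin{proof}
The weight depends smoothly on $f\in\Imm^k$, with values in $L^1$. For $m=2$ it is a
polynomial in $H$, and for $m\geq3$ one has $W^{k,2}\subset C^2$. So $\widetilde G$ is a smooth
strong metric. By lemma~\ref{no:in} with $p=q=2$, the volume is bounded on its balls.

Choose a large finite $q$ such that $(k,2,q)$ is admissible, and put $a=q(m-1)/m$. For smooth
$f$ and $h$, the Michael--Simon inequality \cite{MS}
$$\|u\|_{m/(m-1)}\leq C(m)\int\big(|\nabla u|+|H|\,|u|\big)$$
applied to $u=|h|^a$ gives
$$\|h\|_q^a\leq C\int|h|^{a-1}|\nabla h|+C\int\big(|H|^m|h|^2\big)^{1/m}|h|^{a-2/m}.$$
The exponents satisfy $\frac{a-1}q+\frac1{p_1}\leq1$ and $\frac1m+\frac{a-2/m}q\leq1$. Write
$b=\widetilde G_f(h,h)^{1/2}$. H\"older's inequality and lemma~\ref{no:in} yield
$$\|h\|_q^a\leq C\big(\|h\|_q^{a-1/k}\,b^{1/k}+\|h\|_q^{a-2/m}\,b^{2/m}\big),$$
where $C$ depends on $f$ only through an upper bound for the volume. Hence $\|h\|_q\leq Cb$
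and $\|h\|_f\leq Cb$. By density this holds on $\Imm^k$.

It follows that every $\widetilde G$-ball lies in a ball for the metric \eqref{eq:norm}, and
that lemma~\ref{co:ba} holds for $\widetilde G$. Completeness and the Fr\'echet bound follow as
in theorems~\ref{co:im} and \ref{fr:bo}. Lemma~\ref{co:pa} carries over as well. Indeed
$W^{k,2}$ embeds compactly into $W^{2,m}$, so the weights of the paths $f^\nu$ converge in
$C([0,1],L^1)$. Since the velocities are uniformly bounded, these weights may be replaced by
the weight of the limit path. Thus shortest paths exist, and at constant speed they are
geodesics.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} M.~Bauer, P.~Harms, and P.~W. Michor.
Sobolev metrics on shape space of surfaces.
\emph{J. Geom. Mech.}, 3(4):389--438, 2011.

\bibitem{BHeM} M.~Bauer, P.~Heslin, and C.~Maor.
Completeness and geodesic distance properties for fractional Sobolev metrics on spaces of
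immersed curves. arXiv:2312.17497.

\bibitem{BMM23} M.~Bauer, C.~Maor, and P.~W. Michor.
Sobolev metrics on spaces of manifold valued curves.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 24(4):1895--1948, 2023.

\bibitem{BMW} M.~Bauer, C.~Maor, and B.~Wirth.
Completeness of reparametrization-invariant Sobolev metrics on the space of surfaces.
arXiv:2512.01566, 2025.

\bibitem{BB} J.-P. Bourguignon and H.~Brezis.
Remarks on the Euler equation.
\emph{J. Funct. Anal.}, 15:341--363, 1974.

\bibitem{Bru} M.~Bruveris.
Completeness properties of Sobolev metrics on the space of curves.
\emph{J. Geom. Mech.}, 7(2):125--150, 2015.

\bibitem{BMM14} M.~Bruveris, P.~W. Michor, and D.~Mumford.
Geodesic completeness for Sobolev metrics on the space of immersed plane curves.
\emph{Forum Math. Sigma}, 2:e19, 2014.

\bibitem{Col} T.~H. Colding.
New monotonicity formulas for Ricci curvature and applications. I.
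\emph{Acta Math.}, 209(2):229--263, 2012.

\bibitem{DeT} D.~M. DeTurck.
Deforming metrics in the direction of their Ricci tensors.
\emph{J. Differential Geom.}, 18:157--162, 1983.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Springer, second edition, 1983.

\bibitem{Ham} R.~S. Hamilton.
Three-manifolds with positive Ricci curvature.
\emph{J. Differential Geom.}, 17:255--306, 1982.

\bibitem{Harms} P.~Harms.
\emph{Sobolev metrics on shape space of surfaces}.
PhD thesis, University of Vienna, 2010. arXiv:1211.3515.

\bibitem{Lang} S.~Lang.
\emph{Fundamentals of differential geometry}.
Springer, 1999.

\bibitem{MS} J.~H. Michael and L.~M. Simon.
Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$.
\emph{Comm. Pure Appl. Math.}, 26:361--379, 1973.

\bibitem{MM} P.~W. Michor and D.~Mumford.
Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms.
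\emph{Doc. Math.}, 10:217--245, 2005.

\bibitem{NPV} G.~Nardi, G.~Peyr\'e, and F.-X. Vialard.
Geodesics on shape spaces with bounded variation and Sobolev metrics.
arXiv:1402.6504.

\bibitem{Nir} L.~Nirenberg.
On elliptic partial differential equations.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 13:115--162, 1959.

\bibitem{Zhang} Q.~S. Zhang.
A uniform Sobolev inequality under Ricci flow.
arXiv:0706.1594.

\end{thebibliography}
\end{document}
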